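\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}[section]

\newcommand{\prob}{\ensuremath{1\mid\mid\sum w_jU_j}\xspace}
\newcommand{\sss}{\textsc{Subset Sum}\xspace}
\newcommand{\dss}{\textsc{$k$-Digit Subset Sum}\xspace}

\title{A Short Proof that Minimizing the Weighted\\ Number of Tardy Jobs is W[1]-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \prob problem asks for a single-machine schedule whose tardy jobs have the least total weight. Heeger and Hermelin showed that it is W[1]-hard when parameterized by the number $p_{\#}$ of distinct processing times, and also when parameterized by the number $w_{\#}$ of distinct weights. We give a short, self-contained proof of their theorem, in which one gadget with two kinds of jobs serves both parameters. The same gadget shows that the Exponential Time Hypothesis (ETH) excludes running time $n^{o(k)}$ for $k=p_{\#}$ and for $k=w_{\#}$. This bound is tight, and answers a question of Heeger and Hermelin.
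\end{abstract}

\section{Introduction}
\label{sec:intro}

An instance of \prob consists of $n$ jobs. Each job $x$ has a \emph{processing time} $p(x)$, a \emph{weight} $w(x)$, and a \emph{due date} $d(x)$, all of them natural numbers written in binary. A \emph{schedule} runs the jobs one after another on a single machine, starting at time $0$. A job is \emph{early} if it finishes by its due date, and \emph{tardy} if it does not. The objective is to minimize the total weight of the tardy jobs.

When all due dates coincide, the problem is \textsc{Knapsack}, and so it is NP-hard~\cite{Karp72}. Like \textsc{Knapsack}, it has a pseudo-polynomial algorithm, due to Lawler and Moore~\cite{LM69}. Hard instances therefore need large numbers, and it is natural to ask whether they also need many distinct numbers.

\subsection{Parameterized complexity of \texorpdfstring{\boldmath\prob}{the problem}}

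Let $p_{\#}$, $w_{\#}$, and $d_{\#}$ count the distinct processing times, weights, and due dates of an instance. By the above, the case $d_{\#}=1$ is already NP-hard. Hermelin, Karhi, Pinedo, and Shabtay gave algorithms for the other choices of parameters.

\begin{theorem}[\cite{HKPS21}]
\label{thm:known}
For $k=p_{\#}$ and for $k=w_{\#}$, the \prob problem can be solved with $O(n^{k+1}\lg n)$ arithmetic operations. It is fixed-parameter tractable in the sum of any two of $p_{\#}$, $w_{\#}$, and $d_{\#}$.
\end{theorem}

They asked whether $p_{\#}$ or $w_{\#}$ alone suffices for fixed-parameter tractability. Heeger and Hermelin showed that neither does, unless FPT${}={}$W[1].

\begin{theorem}[\cite{HH24}]
\label{thm:main}
The \prob problem is W[1]-hard for parameter $p_{\#}$, and it is W[1]-hard for parameter $w_{\#}$.
\end{theorem}

Their proof, the only earlier one that we know of, starts from \textsc{Multicolored Clique}. One family of gadgets selects vertices. Two further families, each with its own filler jobs, count the edges that lie lexicographically above and below the selected pairs. The analysis follows an optimal schedule through the gadgets by nested inductions, first for $p_{\#}$ and then, with changes, for $w_{\#}$. A variant of their reduction excludes running time $n^{o(k/\lg k)}$ under ETH, and they ask whether the gap to Theorem~\ref{thm:known} can be closed.

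\subsection{Our contribution}

We prove Theorem~\ref{thm:main} with a single gadget. Its analysis comes down to two displayed inequalities, needs no induction over the gadgets, and differs between the two parameters in only a few lines. The one outside result that we use is the W[1]-hardness of \textsc{Clique}.

The gadget also gives sharper lower bounds, under ETH and under the Strong Exponential Time Hypothesis (SETH). Below, $b$ is the largest bit length of a number in the instance.

\begin{corollary}
\label{cor:eth}
The following statements hold both for $p_{\#}$ and with $w_{\#}$ in place of $p_{\#}$.
\begin{itemize}
\item[(i)] Under ETH, \prob has no $f(p_{\#})\cdot n^{o(p_{\#})}\cdot b^{O(1)}$ time algorithm, for any function~$f$.
\item[(ii)] Under SETH, for all fixed $k\ge 4$ and $\varepsilon>0$, there is no $n^{k-2-\varepsilon}\cdot b^{O(1)}$ time algorithm for the instances of \prob with $p_{\#}\le k$.
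\end{itemize}
\end{corollary}

Part (i) closes the gap mentioned above. Part (ii) says that, under SETH, the exponent in Theorem~\ref{thm:known} is within an additive $3$ of optimal.

\subsection{Technical overview}

We pass through \sss on integers that have $k$ digits in a polynomially large base $N$. Such an integer can be cut into polynomially many \emph{pieces} of sizes $0,1,N,\ldots,N^{k-1}$, and we turn each piece into a job. This leaves few distinct sizes, but a schedule must be stopped from taking only some of the pieces of an integer.

To do so, we give every integer the same number $L$ of pieces, and pad each piece by one large unit of time and weight. We then add a \emph{blocker} job that consists of $L$ such units and nothing else. The due dates and weights force a solution to take exactly $L$ units for each integer. There are just two ways to do this: take all of the pieces, or take the blocker alone.

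Several ingredients come from earlier work. Cutting integers into jobs according to their digits is an idea of Hermelin, Mnich, and Omlor~\cite{HMO19}, whose reduction applies to a more general problem with batches and release dates. The edge gadgets of~\cite{HH24} use graded weights or graded processing times to force one early job out of each of a sequence of job pairs, and exchange the two roles to pass from $p_{\#}$ to $w_{\#}$. Our padding follows the same principle. Encoding cliques as sums of vectors, and then of integers, is standard; see Abboud, Lewi, and Williams~\cite{ALW14}. What we add is the blocker, which holds the pieces together without batches or release dates.

\subsection{Roadmap}

Section~\ref{sec:prelim} introduces the source problem and proves that it is hard. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:eth} derives Corollary~\ref{cor:eth}.

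\section{Preliminaries}
\label{sec:prelim}

\subsection{Parameterized complexity primer}

Each of our reductions runs in polynomial time, preserves the answer, and bounds the new parameter by a computable function of the old one. Such reductions transfer W[1]-hardness. We start from \textsc{Clique}, which asks whether a simple graph has $h$ pairwise adjacent vertices. It is W[1]-hard for parameter $h$~\cite{DF95}.

\subsection{The \texorpdfstring{\boldmath$k$}{k}-digit subset sum problem}

\begin{definition}
An instance of \dss consists of a base $N\ge 2$, written in unary, and integers $a_1,\ldots,a_m,T\in\{0,\ldots,N^k-1\}$, each written with $k\ge1$ digits in base $N$. The question is whether $\sum_{i\in I}a_i=T$ for some $I\subseteq\{1,\ldots,m\}$.
\end{definition}

The next lemma is a variant of a known result~\cite{ALW14}. We give a direct proof.

\begin{lemma}
\label{lem:source}
\dss is W[1]-hard for parameter $k$.
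\end{lemma}

\begin{proof}
Take a \textsc{Clique} instance with vertex set $\{0,\ldots,r-1\}$, where $2\le h\le r$. We form vectors with $k=\binom h2$ coordinates, one coordinate for each pair $(i,j)$ with $1\le i<j\le h$. Entries that are not specified are $0$.
\begin{itemize}
\item For each $i\in\{1,\ldots,h\}$, take $r-1$ copies of the $i$th \emph{vertex vector}. It has entry $r$ in the coordinates $(i,j)$ with $j>i$, and entry $1$ in the coordinates $(j,i)$ with $j<i$.
\item For each coordinate and each ordered pair $(u,v)$ of adjacent vertices, take one \emph{edge vector} with entry $2r^2-(ru+v)$ in that coordinate.
\end{itemize}
The target vector has entry $2r^2$ in every coordinate.

Suppose that we choose $v_i\in\{0,\ldots,r-1\}$ copies of the $i$th vertex vector, for each $i$. These contribute $rv_i+v_j<r^2$ to coordinate $(i,j)$. The nonzero entry of an edge vector exceeds $r^2$, so reaching $2r^2$ in this coordinate takes exactly one edge vector. That vector must have $ru+v=rv_i+v_j$, which means $(u,v)=(v_i,v_j)$. Hence the choice can be completed to the target if and only if the vertices $v_1,\ldots,v_h$ are pairwise adjacent, in which case they are also distinct.

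Finally, let $m$ be the number of vectors, and read the vectors and the target as $k$-digit integers in base $N=2r^2m+1$. No subset sum produces a carry, so the answer is unchanged.
\end{proof}

\subsection{EDD schedules}

Call a set $S$ of jobs \emph{feasible} if some schedule makes all jobs of $S$ early. Minimizing the tardy weight is the same as maximizing the weight $w(S)$ of a feasible set. We therefore use the decision version of \prob that asks for a feasible set of weight at least a given threshold $W$. Feasibility is decided by the classical earliest due date (EDD) rule.

\begin{lemma}
\label{lem:edd}
A set $S$ is feasible if and only if, for each due date $d$ of the instance, the jobs of $S$ with due date at most $d$ have total processing time at most $d$.
\end{lemma}

\begin{proof}
If these jobs are early, then they all run within $[0,d]$. Conversely, if the condition holds, then running $S$ first, in order of nondecreasing due dates, makes every job of $S$ early.
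\end{proof}

\section{Parameters \texorpdfstring{\boldmath$p_{\#}$ and $w_{\#}$}{p\# and w\#}}
\label{sec:main}

Fix an instance $(N;a_1,\ldots,a_m;T)$ of \dss, and put
\[
L=kN \qquad\text{and}\qquad M=1+T+\sum_{i=1}^m a_i .
\]

\subsection{Digits and pieces}

The digits of $a_i$ add up to less than $L$. Repeating each power of $N$ as often as its digit says, and then appending zeros, we write
\[
a_i=a_{i,1}+\cdots+a_{i,L} \qquad\text{with all } a_{i,\ell}\in\{0,1,N,\ldots,N^{k-1}\}.
\]

\subsection{Selection gadget}

Gadget $i$, for $i\in\{1,\ldots,m\}$, uses two multipliers that depend on the parameter at hand:
\[
(\alpha_i,\beta_i)=
\begin{cases}
\bigl(1,\; m+1-i\bigr) & \text{for parameter } p_{\#},\\[2pt]
\bigl((L+1)^{i-1},\; 1\bigr) & \text{for parameter } w_{\#}.
\end{cases}
\]
It consists of $L$ \emph{pieces} $x_{i,1},\ldots,x_{i,L}$ and one \emph{blocker} $y_i$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
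\begin{tabular}{c|c|c|c}
Job & Processing time & Weight & Due date\\
\hline
$x_{i,\ell}$ & $\alpha_iM+a_{i,\ell}$ & $\beta_iM+a_{i,\ell}$ & $d_i$\\
$y_i$ & $L\alpha_iM$ & $L\beta_iM$ & $d_i$
\end{tabular}
\end{center}
The due dates and the weight threshold are
\[
d_i=T+LM\sum_{j\le i}\alpha_j \qquad\text{and}\qquad W=T+LM\sum_{j\le m}\beta_j .
\]
This is the whole construction. With the first choice of multipliers every processing time belongs to the set
\[
\{M,\ M+1,\ M+N,\ \ldots,\ M+N^{k-1},\ LM\},
\]
and with the second choice every weight does. Thus $p_{\#}\le k+2$ or $w_{\#}\le k+2$, respectively. There are $n=m(kN+1)$ jobs, and all numbers have $O((m+k)\lg(kN))$ bits. The instance can be built in time $N\cdot(m+k+\lg N)^{O(1)}$, which is polynomial because $N$ is written in unary.

\begin{example}
Let $N=k=2$, $(a_1,a_2)=(3,2)$, and $T=2$, so that $L=4$ and $M=8$. For parameter $p_{\#}$ we get $d_1=34$, $d_2=66$, and $W=98$. The solution $I=\{2\}$ corresponds to running the blocker $y_1$, of length $32$ and weight $64$, and then the four pieces of gadget $2$, whose lengths and weights are $10,8,8,8$. The last of these ends at time $66$, and the total weight is $98$.
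\end{example}

\subsection{Correctness}

Let $S$ be any set of jobs. Count each piece as one unit and each blocker as $L$ units, and define the \emph{excess} $e_i$ so that $S$ contains exactly $L+e_i$ units of gadget $i$. Let $s_i$ be the sum of $a_{i,\ell}$ over the pieces $x_{i,\ell}$ of gadget $i$ that lie in $S$. Then $e_i\ge -L$ and $0\le s_i\le a_i$.

The jobs of $S$ in gadget $i$ have total processing time $(L+e_i)\alpha_iM+s_i$ and total weight $(L+e_i)\beta_iM+s_i$. As $d_1<\cdots<d_m$, Lemma~\ref{lem:edd} and the definitions of $d_i$ and $W$ give
\begin{align}
S \text{ is feasible} &\iff M\sum_{j\le i}\alpha_je_j+\sum_{j\le i}s_j\le T \quad\text{for all } i, \label{eq:time}\\
w(S)\ge W &\iff M\sum_{j\le m}\beta_je_j+\sum_{j\le m}s_j\ge T. \label{eq:weight}
\end{align}

\begin{lemma}
\label{lem:excess}
If $S$ is feasible and $w(S)\ge W$, then $e_1=\cdots=e_m=0$.
\end{lemma}

\begin{proof}
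Write $E_i=\sum_{j\le i}\alpha_je_j$. All quantities are integers, and $M$ exceeds both $T$ and $\sum_j s_j$. Therefore \eqref{eq:time} and \eqref{eq:weight} imply
\[
E_i\le 0 \ \text{ for all } i, \qquad\text{and}\qquad \sum_{j\le m}\beta_je_j\ge 0 .
\]

\emph{Parameter $p_{\#}$.} Here $E_i=e_1+\cdots+e_i$, so $E_1+\cdots+E_m=\sum_j(m+1-j)e_j\ge 0$. No $E_i$ is positive, so every $E_i$ is zero, and hence so is every $e_i$.

\emph{Parameter $w_{\#}$.} From $E_i\le 0$ and $e_j\ge -L$ we get $\alpha_ie_i\le L\sum_{j<i}(L+1)^{j-1}=\alpha_i-1$. Thus no $e_i$ is positive. Since $\sum_je_j=\sum_j\beta_je_j\ge 0$, every $e_i$ is zero.
\end{proof}

\begin{lemma}
\label{lem:final}
There is a feasible set of weight at least $W$ if and only if $\sum_{i\in I}a_i=T$ for some $I\subseteq\{1,\ldots,m\}$.
\end{lemma}

\begin{proof}
Given $I$, let $S$ consist of all pieces of the gadgets $i\in I$ and the blockers of the other gadgets. Then every $e_i$ is zero and $\sum_is_i=T$. By \eqref{eq:time} and \eqref{eq:weight}, the set $S$ is feasible and $w(S)\ge W$.

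Conversely, let $S$ be feasible with $w(S)\ge W$. By Lemma~\ref{lem:excess}, it contains exactly $L$ units of each gadget. These are either the $L$ pieces or the blocker alone, so $s_i\in\{a_i,0\}$ for every $i$. As all excesses vanish, \eqref{eq:time} for $i=m$ and \eqref{eq:weight} together give $\sum_is_i=T$. Take $I=\{i : s_i\neq0\}$.
\end{proof}

We have reduced \dss in polynomial time to \prob with $p_{\#}\le k+2$, and to \prob with $w_{\#}\le k+2$. By Lemma~\ref{lem:source}, this proves Theorem~\ref{thm:main}.

\section{ETH Lower Bounds}
\label{sec:eth}

For Corollary~\ref{cor:eth} we apply the construction of Section~\ref{sec:main} to ordinary \sss, with $m$ integers and target $T\ge1$. We rely on two known lower bounds.

\begin{theorem}[\cite{IPZ01,CLRS09,ABHS22}]
\label{thm:ss}
\leavevmode
\begin{itemize}
\item[(a)] Under ETH, there is a $\delta>0$ such that \sss instances with $m\le 2s$ and $T<10^s$ cannot be solved in $O(2^{\delta s})$ time.
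\item[(b)] Under SETH, for every $\varepsilon>0$ there is a $\delta>0$ such that \sss cannot be solved in $O(T^{1-\varepsilon}2^{\delta m})$ time.
\end{itemize}
\end{theorem}

Part (a) combines the sparsification lemma~\cite{IPZ01} with the textbook reduction from 3-SAT~\cite[Section~34.5.5]{CLRS09}, where $s$ is the number of variables plus the number of clauses. Part (b) is due to Abboud, Bringmann, Hermelin, and Shabtay~\cite{ABHS22}.

\begin{lemma}
\label{lem:transfer}
Fix an integer $k\ge1$ and a real $c\ge1$. Suppose that \prob can be solved in $n^c\cdot b^{O(1)}$ time on instances with $p_{\#}\le k+2$, or on instances with $w_{\#}\le k+2$. Then \sss can be solved in $T^{c/k}\cdot(m+\lg T)^{O(1)}$ time.
\end{lemma}

\begin{proof}
Discard the integers larger than $T$, and let $N=\lfloor T^{1/k}\rfloor+1\le 2T^{1/k}$. Since $N^k>T$, we have an instance of \dss. The construction of Section~\ref{sec:main} takes $T^{1/k}(m+\lg T)^{O(1)}$ time, and yields an equivalent scheduling instance with $n=O(mT^{1/k})$ and $b=(m+\lg T)^{O(1)}$. Run the assumed algorithm on it.
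\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eth}]
(i) Take $\delta$ from Theorem~\ref{thm:ss}(a). For a large enough constant $k$, an algorithm as in (i) meets the hypothesis of Lemma~\ref{lem:transfer} with $c=\delta k/4\ge1$. The instances in Theorem~\ref{thm:ss}(a) can then be solved in time $10^{\delta s/4}s^{O(1)}=O(2^{\delta s})$, contradicting ETH.

(ii) We may assume $\varepsilon\le1$. Given an algorithm as in (ii), apply Lemma~\ref{lem:transfer} with $k-2$ in place of $k$ and with $c=k-2-\varepsilon\ge1$. It solves \sss in time $T^{1-\varepsilon/(k-2)}(m+\lg T)^{O(1)}$. This is $O(T^{1-\varepsilon/k}2^{\delta m})$ for every $\delta>0$, contradicting SETH by Theorem~\ref{thm:ss}(b).
\end{proof}

\section{Conclusions}

The hardness of \prob for $p_{\#}$ and $w_{\#}$ has a simple cause: $k+2$ distinct processing times, or $k+2$ distinct weights, are enough to express \sss on $k$-digit integers. We end with two questions.

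\begin{itemize}
\item Under SETH, the best exponent of $n$ for $p_{\#}\le k$ or $w_{\#}\le k$ lies between $k-2$ and $k+1$. What is its exact value?
\item Heeger and Hermelin~\cite{HH24} ask whether the problem belongs to W[$t$] for some $t$. By our reduction, a positive answer would place \dss in W[$t$] too. Is there a parameterized reduction in the opposite direction?
\end{itemize}

\begin{thebibliography}{10}

\bibitem{ABHS22}
A.~Abboud, K.~Bringmann, D.~Hermelin, and D.~Shabtay.
SETH-based lower bounds for Subset Sum and Bicriteria Path.
\emph{ACM Transactions on Algorithms}, 18(1), 2022. arXiv:1704.04546.

\bibitem{ALW14}
A.~Abboud, K.~Lewi, and R.~Williams.
Losing weight by gaining edges.
In \emph{Proc.\ ESA 2014}. arXiv:1311.3054.

\bibitem{CLRS09}
T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein.
\emph{Introduction to Algorithms}. MIT Press, third edition, 2009.

\bibitem{DF95}
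R.~G. Downey and M.~R. Fellows.
Fixed-parameter tractability and completeness II: On completeness for W[1].
\emph{Theoretical Computer Science}, 141:109--131, 1995.

\bibitem{HH24}
K.~Heeger and D.~Hermelin.
Minimizing the weighted number of tardy jobs is W[1]-hard.
In \emph{Proc.\ ESA 2024}, LIPIcs 308, pages 68:1--68:14. Our comparisons refer to the full version, arXiv:2401.01740.

\bibitem{HKPS21}
D.~Hermelin, S.~Karhi, M.~Pinedo, and D.~Shabtay.
New algorithms for minimizing the weighted number of tardy jobs on a single machine.
\emph{Annals of Operations Research}, 298:271--287, 2021. arXiv:1709.05751.

\bibitem{HMO19}
D.~Hermelin, M.~Mnich, and S.~Omlor.
Single machine batch scheduling to minimize the weighted number of tardy jobs.
arXiv:1911.12350, 2019.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

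\bibitem{Karp72}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{LM69}
E.~L. Lawler and J.~M. Moore.
A functional equation and its application to resource allocation and sequencing problems.
\emph{Management Science}, 16(1):77--84, 1969.

\end{thebibliography}

\end{document}
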